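# An exact characterization of the frequentist validity that Bayesian inference can guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** The false confidence theorem says that posterior probabilities cannot be calibrated for all assertions. Here I determine how much finite-sample calibration a well-chosen prior can always deliver. Given $k$ real features of the parameter, require that every true one-sided assertion about them receive posterior probability at most $\alpha$ with sampling probability at most $h(\alpha)$, for every parameter value and every $\alpha$. I show that all finite models with positive likelihood have such a prior if and only if $2k\int_{\{h<1\}}d\alpha/h(\alpha)\le 1$. When the inequality is strict, a proper prior exists in a broad class of parametric and nonparametric models, compact or not. So error rates of order $\alpha\log^2(1/\alpha)$ can be guaranteed, while no multiple of $\alpha$, or of $\alpha\log(1/\alpha)$, can. For an arbitrary collection of closed assertions, a non-trivial guarantee exists exactly when a combinatorial index, its breadth, is finite. The calibrated priors can also be chosen to be efficient.

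*Keywords and phrases:* confidence distribution; credible region; e-value; false confidence; inferential model; matching prior; validity.

## 1 Introduction

When a prior is chosen rather than known, the case for trusting the posterior rests on its sampling properties: true assertions should rarely receive small posterior probability. Can the prior always be chosen so that this holds?

Most of the evidence says no. For scalar data and parameter, Lindley (1958) showed that exact agreement between posterior probability and confidence requires a location model. Fraser (2011) argued that, outside such models, a posterior is only a rough approximation to confidence. The matching priors of Welch and Peers (1963) improve the approximation, but only for large samples in regular problems. The false confidence theorem of Balch, Martin, and Ferson (2019) shows that every continuous data-dependent probability is badly calibrated for some assertions. Martin (2021) therefore grounds frequentist inference in imprecise probability, and asks, in his Section 10.1, how much structure can be regained by restricting the collection of assertions. Later work identifies some afflicted assertions in the normal model (Martin 2024) and constructs calibrated probabilities that need not be posteriors (Martin 2025).

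There is also a positive result. Fix one level $\alpha$. For finite parameter spaces, Müller and Norets (2016) proved that some prior makes a $1-\alpha$ credible region a $1-\alpha$ confidence region. Duanmu, Roy, and Smith (2023) extended this to compact spaces, for suitably smoothed regions. But these priors depend on $\alpha$, so they calibrate one region and not the posterior distribution.

This paper determines what is possible at all levels at once. Write $Q_x$ for the posterior under a prior $Q$, and consider the requirement

$$
\mathsf P_\theta\{Q_X(A)\le\alpha\}\le h(\alpha)\qquad\text{for all }\alpha\in[0,1],\ A\in\mathcal A,\ \theta\in A. \tag{1}
$$

The choice $h(\alpha)=\alpha$ is Martin's validity property. Leaving the regularity conditions for later, Theorems 1–3 below say the following.

**"Theorem."** *Let $\mathcal A$ consist of the one-sided assertions about $k$ real features. A prior satisfying (1) exists in every model if and only if*

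$$
2k\int_{\{h<1\}}\frac{d\alpha}{h(\alpha)}\le 1 .
$$

*For a general collection $\mathcal A$, some non-trivial $h$ is attainable in every model if and only if there is a bound on the size of subfamilies of $\mathcal A$ in which no member is covered by the others.*

I draw three conclusions. First, one proper prior always calibrates the entire marginal posterior of a feature up to a logarithmic factor, with no need for symmetry, differentiability, or a large sample. Second, a logarithmic loss is unavoidable. Even two levels cannot always be matched at once, and the loss occurs in a problem as ordinary as estimating a mean with bounded variance. Third, a Bayesian may have to pay a Bonferroni factor $k$ just to be calibrated for each of $k$ features *separately*, which costs a frequentist nothing. False confidence is the limiting case in which this factor is infinite.

Calibration would mean little if it required a needlessly diffuse posterior. So I also show that the posterior can be made to concentrate on any given family of confidence regions. With a somewhat larger constant in $h$, it can be made to agree asymptotically with a given family of confidence intervals wherever those are efficient (Theorem 4).

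Section 2 gives the definitions, Section 3 the basic existence lemma, and Section 4 the main results. Technical remarks and illustrations are in Sections 5 and 6, and the last two sections discuss what remains open.

## 2 Valid (precise) probabilistic inference

### 2.1 Setup and notation

The data $X\in\mathbb X$ have distribution $\mathsf P_\theta$, with $\theta\in\Theta$. Here $X$ is the whole sample, and $\theta$ may be infinite-dimensional.

**Definition 1.** The model is *tame* if

- $\Theta$ is a locally compact separable metric space;
- $\theta\mapsto\mathsf P_\theta$ is continuous in total variation; and
- there are measurable sets $\mathbb X_j\uparrow\mathbb X$ such that each function $\theta\mapsto\mathsf P_\theta(\mathbb X_j)$ vanishes at infinity.

A tame model is *compact with common support* if $\Theta$ is compact and all the $\mathsf P_\theta$ have the same null sets.

The third condition is automatic for compact $\Theta$. Examples are given in Section 6.1.

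Fix a probability $\nu$ with full support on $\Theta$. By continuity, $\mu=\int\mathsf P_\theta\,\nu(d\theta)$ dominates the model. The densities $f_\theta(x)$ can be chosen jointly measurable, since $\theta\mapsto f_\theta$ is a continuous map from a separable space into $L^1(\mu)$. A *prior* is a Borel probability $Q$ on $\Theta$ whose marginal density $m_Q=\int f_\theta\,Q(d\theta)$ is positive $\mu$-almost everywhere. This ensures that the posterior

$$
Q_x(d\vartheta)=f_\vartheta(x)\,Q(d\vartheta)/m_Q(x)
$$

is defined almost surely under every $\mathsf P_\theta$. The letter $R$ denotes a generic probability on $\Theta$, and the space of these has the weak topology. A *feature* is a continuous map $\phi:\Theta\to[-\infty,\infty]$. Its *half-lines* are the assertions $\{\phi\le t\}$ and $\{\phi\ge t\}$.

### 2.2 Validity up to a distortion

**Definition 2.** A *distortion* is a non-decreasing, right-continuous function $h:[0,1]\to[0,1]$ with $h(1)=1$. A prior, or more generally a data-dependent probability, is *$h$-valid on $\mathcal A$* if (1) holds. The *cost* of $h$ is

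$$
J(h)=\int_0^1 g_h(\alpha)\,d\alpha,\qquad g_h(\alpha)=\frac{1\{h(\alpha)<1\}}{h(\alpha)}\in[0,\infty].
$$

The distortions $\min\{1,K\alpha\}$ and $\min\{1,K\alpha\log(e/\alpha)\}$ have infinite cost for every $K\ge1$. On the other hand, for $K>1/4$,

$$
h_K(\alpha)=\min\{1,\ K\alpha\log^2(e^2/\alpha)\}\qquad\text{has}\qquad J(h_K)<\frac1{2K}. \tag{2}
$$

Since $h_K$ is concave, an $h_K$-valid prior yields a 2-alternating capacity $A\mapsto h_K(Q_x(A))$ that is exactly valid on $\mathcal A$ in the sense of Martin (2021).

I'll use two elementary facts about a random variable $U\in[0,1]$, familiar from the calibration of p-values and e-values (Vovk and Wang 2021). First, if $g\ge0$ is non-increasing, then integrating $\mathsf P\{g(U)>\lambda\}$ over $\lambda$ gives

$$
\mathsf P(U\le\alpha)\le b\alpha\ \text{ for all }\alpha\quad\Longrightarrow\quad \mathsf E\,g(U)\le b\int_0^1g. \tag{3}
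$$

Second, by Markov's inequality,

$$
\mathsf E\,g_h(U)\le1\quad\Longrightarrow\quad\mathsf P(U\le\alpha)\le h(\alpha)\ \text{ for all }\alpha. \tag{4}
$$

Note also that $g_h$ is non-increasing and right-continuous. Applying it to an upper semicontinuous function therefore gives a lower semicontinuous one.

## 3 Credibility and confidence

### 3.1 Credibility is confidence on average

**Definition 3.** A *credible rule* is a Borel function $d(R,\theta)\in[0,1]$, upper semicontinuous in $R$, such that $R\{\theta:d(R,\theta)\le\alpha\}\le\alpha$ for all $R$ and $\alpha$.

The sets $\{\theta:d(Q_x,\theta)\ge\alpha\}$ are nested and have posterior probability at least $1-\alpha$. The usual closed equal-tailed intervals for a feature correspond to

$$
d(R,\theta)=\min\bigl[1,\ 2R\{\phi\le\phi(\theta)\},\ 2R\{\phi\ge\phi(\theta)\}\bigr]. \tag{5}
$$

Other examples are closed balls around the posterior mean of a bounded continuous map into a Banach space, and highest-probability regions on a discrete $\Theta$.

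For every prior and every measurable $H\ge0$, Bayes's formula gives

$$
\int\mathsf E_\theta H(X,\theta)\,Q(d\theta)=\int\Bigl\{\int H(x,\vartheta)\,Q_x(d\vartheta)\Bigr\}\,m_Q(x)\,\mu(dx). \tag{6}
$$

So credible regions have nominal coverage on average over $\theta\sim Q$. The task is to pass from the average to each $\theta$.

### 3.2 One average bound can be made uniform

The next lemma does this for a single expected loss. Its fixed-point idea is that of Müller and Norets (2016), and is older in algorithmic randomness, where it produces Levin's neutral measures (Levin 1976; Gács 2005). The version here allows unbounded, semicontinuous losses and non-compact $\Theta$.

Let $\mathcal M$ be the set of sub-probability measures on $\Theta$, which is compact and metrizable in the vague topology. Given $\varepsilon>0$, each $S\in\mathcal M$ defines a prior $Q^S=(\varepsilon\nu+S)/\{\varepsilon+S(\Theta)\}$.

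**Lemma 1.** *In a tame model, let $\ell(x,\theta,R)\in[0,\infty]$ be measurable, and lower semicontinuous in $R$. Suppose that $\int\mathsf E_\theta\,\ell(X,\theta,Q_X)\,Q(d\theta)\le c$ for every prior $Q$. Then, for each $\varepsilon>0$, the set*

$$
\mathcal K(\ell)=\bigl\{S\in\mathcal M:\ \mathsf E_\theta\,\ell(X,\theta,Q^S_X)\le(1+\varepsilon)c\ \text{ for all }\theta\bigr\}
$$

*is non-empty and compact. If the model is compact with common support, the same holds with $\varepsilon=0$ and with $\mathcal M$ replaced by the probabilities on $\Theta$.*

*Proof.* Write $\rho(\theta,S)=\mathsf E_\theta\,\ell(X,\theta,Q^S_X)$. I first show that $\rho(\theta,\cdot)$ is lower semicontinuous. Let $S_i\to S$ vaguely, and let $\psi$ be bounded and continuous on $\Theta$. The map $\vartheta\mapsto\psi(\vartheta)f_\vartheta1_{\mathbb X_j}$ into $L^1(\mu)$ is continuous and vanishes at infinity. By a partition of unity, it is a uniform limit of finite sums of terms $u(\vartheta)v$, with $u$ continuous and compactly supported and $v\in L^1(\mu)$. Therefore

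$$
\int\psi(\vartheta)f_\vartheta\,S_i(d\vartheta)\to\int\psi(\vartheta)f_\vartheta\,S(d\vartheta)\quad\text{in }L^1(\mathbb X_j,\mu),\text{ for each }j.
$$

Let $\psi$ range over a countable convergence-determining class that contains the constant 1. Every subsequence has a further subsequence along which all these limits hold $\mu$-almost everywhere. Since $0<m_{Q^S}<\infty$ almost everywhere, $Q^{S_i}_x\to Q^S_x$ weakly along it, for almost every $x$. Fatou's lemma now gives $\rho(\theta,S)\le\liminf_i\rho(\theta,S_i)$.

Next fix $\theta_1,\dots,\theta_m$. For $\lambda$ in the probability simplex, put $S_\lambda=\sum_i\lambda_i\delta_{\theta_i}$. Since $S_\lambda\le(1+\varepsilon)Q^{S_\lambda}$,

$$
\sum_i\lambda_i\,\rho(\theta_i,S_\lambda)\le(1+\varepsilon)c .
$$

The sets $K_i=\{\lambda:\rho(\theta_i,S_\lambda)\le(1+\varepsilon)c\}$ are closed, and the display shows that every $\lambda$ lies in some $K_i$ with $\lambda_i>0$. The lemma of Knaster, Kuratowski, and Mazurkiewicz (1929) states that closed subsets of the simplex with this property have a common point. So the closed sets $\{S:\rho(\theta,S)\le(1+\varepsilon)c\}$, $\theta\in\Theta$, have the finite intersection property, and the claim follows from compactness of $\mathcal M$.

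For a compact model with common support, every probability is a prior and the probabilities form a compact set. The same proof then works with $\varepsilon=0$. ∎

## 4 Main results

### 4.1 Calibration of credible regions

**Theorem 1.** *Consider a tame model, a credible rule $d$, and a distortion $h$ with $J(h)<1$.*

*(a) There is a prior $Q$ such that*

$$
\mathsf P_\theta\{d(Q_X,\theta)\le\alpha\}\le h(\alpha)\qquad\text{for all }\theta\text{ and }\alpha. \tag{7}
$$

*If the model is compact with common support, then $J(h)\le1$ suffices.*

*(b) Let $\pi_x(\theta)\in[0,1]$ be measurable, upper semicontinuous in $\theta$, and satisfy $\mathsf P_\theta\{\pi_X(\theta)\le\beta\}\le\beta$ for all $\theta$ and $\beta$. Take $\kappa\in(0,1]$ with $(1+\kappa)J(h)<1$. Then $Q$ can be chosen to satisfy both (7) and*

$$
\mathsf E_\theta\,Q_X\{\vartheta:\pi_X(\vartheta)\le\beta\}\le h(\beta)/\kappa\qquad\text{for all }\theta\text{ and }\beta. \tag{8}
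$$

*Proof.* Take

$$
\ell(x,\theta,R)=g_h\{d(R,\theta)\}+\kappa\int g_h\{\pi_x(\vartheta)\}\,R(d\vartheta),
$$

omitting the second term for Part (a). This is lower semicontinuous in $R$. Let $Q$ be any prior. By (6), Definition 3, and (3), the first term has average at most $J(h)$. By (6), the average of the second term equals $\kappa\int\mathsf E_\theta\,g_h\{\pi_X(\theta)\}\,Q(d\theta)$, which is at most $\kappa J(h)$ by (3).

Lemma 1, with $\varepsilon$ small enough, or zero in the compact case, gives a prior with $\mathsf E_\theta\,\ell(X,\theta,Q_X)\le1$ for all $\theta$. Both terms are non-negative, so each has expectation at most 1. Now (4) gives (7). Markov's inequality gives (8) when $h(\beta)<1$, and (8) is trivial otherwise. ∎

The function $\pi_x$ can be the plausibility contour of any nested family of closed confidence regions. Suppose, for example, that $\{\pi_x>\beta\}$ is a confidence interval for $\phi$. It contains the $1-\alpha$ equal-tailed credible interval as soon as its complement has posterior probability less than $\alpha/2$. By (8), this happens with $\mathsf P_\theta$-probability at least $1-2h(\beta)/(\kappa\alpha)$, for every $\theta$.

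### 4.2 Characterization of the collections of assertions

**Definition 4.** The *breadth* $b(\mathcal A)$ is the supremum of those $m$ for which there are $A_1,\dots,A_m\in\mathcal A$ and $\theta_1,\dots,\theta_m\in\Theta$ such that $\theta_i\in A_j$ if and only if $i=j$.

The name comes from lattice theory. A nested family has breadth 1, and the half-lines of $k$ features have breadth at most $2k$. The bounded intervals of the line have infinite breadth.

**Theorem 2.** *Let $\Theta$ be a locally compact separable metric space, and let $\mathcal A$ be a non-empty collection of non-empty closed subsets with breadth $b$.*

*(a) If $b<\infty$ and $bJ(h)<1$, then every tame model on $\Theta$ has a prior that is $h$-valid on $\mathcal A$. For a compact model with common support, $bJ(h)\le1$ suffices.*

*(b) If $b\ge m$ and $h(1/m)<1$, then there is a tame model on $\Theta$, with countable sample space, in which no prior is $h$-valid on $\mathcal A$. Neither is any other data-dependent probability that is concentrated where the likelihood is positive.*

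*Consequently, a distortion with $h(\alpha)<1$ for some $\alpha>0$ is attainable in all tame models on $\Theta$ if and only if $b<\infty$. In that case, $h_{b/2}$ from (2) is attainable.*

*Proof.* For Part (a), take a finite $\mathcal B\subseteq\mathcal A$ and define

$$
D_{\mathcal B}(R,\theta)=\min\{R(A):\theta\in A\in\mathcal B\},\qquad\min\varnothing=1.
$$

This is upper semicontinuous in $R$, because the sets are closed. For $\alpha<1$, the set $\{\theta:D_{\mathcal B}(R,\theta)\le\alpha\}$ is the union of those $A\in\mathcal B$ with $R(A)\le\alpha$. In a minimal subfamily with the same union, each member has a point that lies in none of the others. That subfamily therefore has at most $b$ members, and

$$
R\{\theta:D_{\mathcal B}(R,\theta)\le\alpha\}\le b\alpha .
$$

By (3) and (6), Lemma 1 applies to $\ell_{\mathcal B}=g_h(D_{\mathcal B})$ with $c=bJ(h)$. Fix $\varepsilon$, not depending on $\mathcal B$, with $(1+\varepsilon)c\le1$. The non-empty compact sets $\mathcal K(\ell_{\mathcal B})$ decrease as $\mathcal B$ grows, so they have a common point $S$. Taking $\mathcal B=\{A\}$ shows that $\mathsf E_\theta\,g_h\{Q^S_X(A)\}\le1$ whenever $\theta\in A\in\mathcal A$. Then (4) gives (1).

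For Part (b), take $A_i$ and $\theta_i$ as in Definition 4. The open set $U_i=\Theta\setminus\bigcup_{j\ne i}A_j$ contains $\theta_i$. Choose a continuous $u:\Theta\to[0,1]$, with compact support in $\bigcup_iU_i$, such that $u(\theta_i)=1$ for all $i$. Let $\psi_1,\psi_2,\dots$ be a continuous partition of unity with compact supports, and set

$$
\mathsf P_\theta(X=0)=u(\theta),\qquad\mathsf P_\theta(X=x)=\{1-u(\theta)\}\psi_x(\theta),\quad x=1,2,\dots
$$

This model is tame. A probability concentrated on $\{u>0\}$ gives $A_1,\dots,A_m$ total mass at most 1, since no point of $\bigcup_iU_i$ lies in two of them. So some $A_i$ receives probability at most $1/m$ when $X=0$. But $X=0$ almost surely under $\theta_i\in A_i$, so $h$-validity would require $h(1/m)=1$. ∎

### 4.3 Characterization of the attainable distortions

The proofs above use a union bound and Markov's inequality, so the cost condition might look like an artifact. In fact it is necessary, including its constant.

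**Theorem 3.** *Let $k\ge1$ and $2kJ(h)>1$. There is a model with finite $\Theta$ and $\mathbb X$, all probabilities positive, and $k$ real features, in which no prior is $h$-valid on the half-lines of these features.*

The data in this model are the sites of a lattice. Validity will force the marginal probability of each interior site to be at least $c$ times the average over its $2k$ neighbors, for some $c>1$, counting boundary neighbors as zero. On a large lattice this is impossible.

*Proof.* **Step 1: the model.** The lower Riemann sums of the monotone function $g_h$ approach $J(h)$. So there are $0=\alpha_0<\alpha_1<\dots<\alpha_r$ and $0<p_1\le\dots\le p_r<1$ such that

$$
p_j>h(\alpha_j)\ \text{ for all }j,\qquad I:=\sum_{j=1}^r\frac{\alpha_j-\alpha_{j-1}}{p_j}>\frac1{2k}.
$$

Note that $I>\alpha_r$. Choose an integer $N\ge2$ so large that

$$
2k\{\alpha_r+(I-\alpha_r)\cos(\pi/N)\}>1. \tag{9}
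$$

Let $\mathbb X=\{0,\dots,N\}^k$, with interior $\mathbb X^\circ=\{1,\dots,N-1\}^k$ and unit vectors $e_1,\dots,e_k$. The parameters are the quadruples

$$
\theta=(y,i,s,j),\qquad y\in\mathbb X^\circ,\quad1\le i\le k,\quad s=\pm1,\quad1\le j\le r.
$$

The feature vector $\phi=(\phi_1,\dots,\phi_k)$ and an auxiliary model are given by

$$
\phi(\theta)=y+s(1+1/j)e_i,\qquad\mathsf P^0_\theta=p_j\,\delta_y+(1-p_j)\,\delta_{y+se_i}.
$$

Put $\mathsf P^\eta_\theta=(1-\eta)\mathsf P^0_\theta+\eta\,\mathsf{Unif}(\mathbb X)$. I claim that this model has no $h$-valid prior when $\eta>0$ is small enough. Suppose, to the contrary, that $h$-valid priors $Q^\eta$ exist along a sequence $\eta\downarrow0$. After passing to a subsequence, $Q^\eta\to Q$. Write $M(x)=\sum_\vartheta Q(\vartheta)\mathsf P^0_\vartheta(x)$.

**Step 2: what validity requires at one site.** For $\theta=(y,i,s,j)$, consider the half-line $A_\theta=\{\vartheta:s\phi_i(\vartheta)\ge s\phi_i(\theta)\}$, which contains $\theta$. For small $\eta$, we have $\mathsf P^\eta_\theta(y)>h(\alpha_j)$, so validity forces $Q^\eta_y(A_\theta)>\alpha_j$. Clearing the denominator and letting $\eta\to0$ gives

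$$
\sum_{\vartheta\in A_\theta}Q(\vartheta)\,\mathsf P^0_\vartheta(y)\ge\alpha_jM(y).
$$

There are two kinds of $\vartheta$ with $\mathsf P^0_\vartheta(y)>0$. Those of the form $(y-s'e_{i'},i',s',j')$ have $|\phi_i(\vartheta)-y_i|\le1$, so they are not in $A_\theta$. Those of the form $(y,i',s',j')$ are in $A_\theta$ exactly when $i'=i$, $s'=s$, and $j'\le j$. Therefore

$$
T_j:=\sum_{l\le j}p_l\,Q(y,i,s,l)\ge\alpha_jM(y),\qquad j=1,\dots,r. \tag{10}
$$

The numbers $c_j=1/p_j-1$ are positive and non-increasing. With $c_{r+1}=0$, summation by parts gives

$$
\begin{aligned}
\sum_j(1-p_j)\,Q(y,i,s,j)&=\sum_j(c_j-c_{j+1})T_j\\
&\ge M(y)\sum_jc_j(\alpha_j-\alpha_{j-1})=(I-\alpha_r)M(y).
\end{aligned}\tag{11}
$$

So the parameters $(y,i,s,\cdot)$ contribute at least $\alpha_rM(y)$ to $M(y)$, by (10), and at least $(I-\alpha_r)M(y)$ to $M(y+se_i)$, by (11).

**Step 3: summing over sites.** Write $y\sim x$ for lattice neighbors. Adding up the contributions to an interior site $x$ gives

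$$
M(x)\ge2k\alpha_rM(x)+(I-\alpha_r)\sum_{y\in\mathbb X^\circ,\ y\sim x}M(y). \tag{12}
$$

The function $v(x)=\prod_i\sin(\pi x_i/N)$ is positive on $\mathbb X^\circ$, vanishes on the rest of $\mathbb X$, and satisfies

$$
\sum_{x\sim y}v(x)=2k\cos(\pi/N)\,v(y),\qquad y\in\mathbb X^\circ .
$$

Multiply (12) by $v(x)$ and sum over $\mathbb X^\circ$. For $V=\sum_xv(x)M(x)$, the result is

$$
V\ge2k\{\alpha_r+(I-\alpha_r)\cos(\pi/N)\}\,V .
$$

Every $\mathsf P^0_\theta$ charges an interior site, so $V>0$. This contradicts (9). ∎

**Corollary.** *Consider either the class of finite models with positive probabilities or the class of compact models with common support.*

*(a) Every model in the class, with any $k$ features, has a prior that is $h$-valid on their half-lines if and only if $2kJ(h)\le1$.*

*(b) Every model in the class, with any feature, has a prior whose equal-tailed intervals satisfy (7) if and only if $J(h)\le1$.*

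*Proof.* Theorems 1 and 2 give sufficiency, and Theorem 3 gives necessity in (a). If (7) holds for the rule (5), then the prior is $\tilde h$-valid on half-lines, where $\tilde h(\alpha)=h(\min\{2\alpha,1\})$. Since $J(\tilde h)=J(h)/2$, necessity in (b) follows from Theorem 3 with $k=1$. ∎

### 4.4 Compatibility with asymptotic efficiency

A logarithmic factor is needed in the finite-sample guarantee, but it need not show up in the length of the intervals. The input to the next result only has to be asymptotically valid, a situation raised in Section 10.3 of Martin (2021).

For each $n$, take a tame model, a real-valued feature $\phi$, and a contour $\pi_n(x,t)\in[0,1]$ for $\phi$ that is measurable and upper semicontinuous in $t$. Assume that

$$
\delta_n:=\sup_{\theta,\,\alpha}\bigl[\mathsf P_\theta\{\pi_n(X,\phi(\theta))\le\alpha\}-\alpha\bigr]\to0. \tag{13}
$$

Let $\Phi$ be the standard normal distribution function. Call $\pi_n$ *efficient along* a sequence $\theta_n$ if there are constants $\sigma_n>0$, statistics $Z_n$, and parameters $\theta_{n,t}$ such that, under $\mathsf P_{\theta_n}$, $Z_n\to\mathsf N(0,1)$ in distribution and, for each $t\in\mathbb R$,

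$$
\log\frac{d\mathsf P_{\theta_{n,t}}}{d\mathsf P_{\theta_n}}=tZ_n-\frac{t^2}2+o_P(1),\qquad\phi(\theta_{n,t})=\phi(\theta_n)+\sigma_n\{t+o(1)\}, \tag{14}
$$

$$
\sup_y\bigl|\pi_n\bigl(X,\ \phi(\theta_n)+\sigma_n(Z_n+y)\bigr)-2\Phi(-|y|)\bigr|=o_P(1). \tag{15}
$$

In words, $\theta_{n,t}$ is a least favorable submodel, and the given intervals are asymptotically the efficient Wald intervals.

**Theorem 4.** *Under (13), there are priors $Q^n$ with the following properties.*

*(a) For every $n$, the prior $Q^n$ is $h_5$-valid on the half-lines of $\phi$, with $h_5$ as in (2).*

*(b) Along every sequence $\theta_n$ on which $\pi_n$ is efficient, the contour of the equal-tailed credible intervals merges with $\pi_n$:*

$$
\sup_t\Bigl|\min\bigl\{1,\ 2Q^n_X(\phi\le t),\ 2Q^n_X(\phi\ge t)\bigr\}-\pi_n(X,t)\Bigr|\to0\quad\text{in }\mathsf P_{\theta_n}\text{-probability}.
$$

The proof uses a loss like that in Theorem 1, with $\kappa=1$ and a convex $g$ taken from Vovk and Wang (2021). The penalties for being too narrow and too wide then cancel to first order, and what is left is a Bregman divergence. The last step follows the admissibility arguments of Blyth (1951) and Hájek (1972). Ritov et al. (2014) also obtain priors by combining losses, for the purpose of attaining estimation rates.

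*Proof.* **Step 1: the prior.** With $L=\log(1/u)$, let

$$
g(u)=\int_0^1(1-p)\,u^{-p}\,dp=\frac{e^L-1-L}{L^2},\qquad g(0)=\infty .
$$

This function is decreasing and strictly convex, with $\int_0^1g=1$ and $-ug'(u)\le g(u)$. It also satisfies $1/g(u)\le u\log^2(e^2/u)$, which reduces to $(2+L)^2\le4e^L$.

Put $\gamma(u)=g(u/2)+g(1-u/2)$. This is non-increasing on $[0,1]$ and has integral 2. Let $B_n=1/(2\sqrt{\delta_n})\in(0,\infty]$ and $\gamma_n=\min(\gamma,B_n)$. Integrating tail probabilities as in (3), and using (13), gives

$$
\mathsf E_\theta\,\gamma_n\{\pi_n(X,\phi(\theta))\}\le2+\sqrt{\delta_n}/2 .
$$

As in the proof of Theorem 1, Lemma 1 therefore applies, with $c=4+\sqrt{\delta_n}/2\le9/2$, to

$$
\ell_n(x,\theta,R)=g\bigl(R\{\phi\le\phi(\theta)\}\bigr)+g\bigl(R\{\phi\ge\phi(\theta)\}\bigr)+\int\gamma_n\{\pi_n(x,\phi(\vartheta))\}\,R(d\vartheta).
$$

Taking $\varepsilon=1/(9n)$ gives priors $Q^n$ such that

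$$
\sup_\theta\mathsf E_\theta\,\ell_n(X,\theta,Q^n_X)\le c_n,\qquad c_n\le5,\qquad c_n\to4. \tag{16}
$$

By Markov's inequality, the left side of (1) is at most $5/g(\alpha)$ for every half-line. This proves (a).

**Step 2: passage to the limit.** Let $G_n$ be the posterior distribution of $\{\phi-\phi(\theta_n)\}/\sigma_n-Z_n$, viewed as a random element of the compact space of probabilities on $[-\infty,\infty]$. Consider any subsequence along which $(Z_n,G_n)\to(Z,G)$ in distribution under $\mathsf P_{\theta_n}$. By (15) and Pólya's theorem, it is enough to prove that $G=\mathsf N(0,1)$ almost surely.

Let $\Gamma(z,dG)$ be the conditional distribution of $G$ given $Z=z$. By (14), $\mathsf P_{\theta_{n,t}}$ is contiguous to $\mathsf P_{\theta_n}$. Le Cam's third lemma (van der Vaart and Wellner 1996, Sec. 3.10) says that the limit distribution of $(Z_n,G_n)$ under $\mathsf P_{\theta_{n,t}}$ has density $e^{tZ-t^2/2}$ relative to the limit under $\mathsf P_{\theta_n}$. That is, $Z\sim\mathsf N(t,1)$ and the kernel $\Gamma$ is unchanged. Write $\mathsf E_t$ for the corresponding expectation.

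Put $G^-(y)=G([-\infty,y])$ and $G^+(y)=G([y,\infty])$. These are jointly upper semicontinuous in $(y,G)$. So, under $\theta_{n,t}$, the expectation of the first two terms of $\ell_n$ has limit inferior at least

$$
\mathsf E_t\bigl[g\{G^-(t-Z)\}+g\{G^+(t-Z)\}\bigr].
$$

For the third term, fix $B<\infty$ and $\eta>0$. By (15) and contiguity, with probability tending to 1 that term is at least

$$
\int\min\bigl[B,\ \gamma\bigl(\min\{1,2\Phi(-|y|)+\eta\}\bigr)\bigr]\,G_n(dy),
$$

which is a bounded continuous function of $G_n$. Let $n\to\infty$, and then let $\eta\downarrow0$ and $B\uparrow\infty$. From (16),

$$
\Lambda^-(t)+\Lambda^+(t)\le4\quad\text{for all }t,\qquad\Lambda^{\mp}(t)=\mathsf E_t\Bigl[g\{G^{\mp}(t-Z)\}+\int g\{\Phi(\pm y)\}\,G(dy)\Bigr]. \tag{17}
$$

**Step 3: only the normal distribution satisfies (17).** For $\tau>0$, let $w(t)=e^{-|t|/\tau}$ and $\bar w(z)=\int w(z+y)\,d\Phi(y)$. Abbreviate

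$$
a=w(z+y),\qquad\bar a=\bar w(z),\qquad u=\Phi(y),\qquad v=G^-(y).
$$

By Tonelli's theorem, $\int g\{\Phi(y)\}\,G(dy)=g(1)-\int g'(u)\,v\,d\Phi(y)$. If $G$ is replaced by $\mathsf N(0,1)$, then each of the two terms in $\Lambda^-(t)$ equals 1. Subtract these finite quantities, and substitute $t=z+y$, to get

$$
\int w(t)\{\Lambda^-(t)-2\}\,dt=\iiint\Psi\,d\Phi(y)\,\Gamma(z,dG)\,dz, \tag{18}
$$

where $\Psi=a\{g(v)-g(u)\}-\bar a\,g'(u)(v-u)$. I claim that

$$
\Psi+g(u)\bigl(\sqrt a-\sqrt{\bar a}\bigr)^2\ge0. \tag{19}
$$

This is linear in $g$, so it suffices to check it for $u^{-p}$ with $0<p<1$. With $q=v/u$, the left side is then

$$
u^{-p}\bigl\{aq^{-p}+\bar a(1-p+pq)-2\sqrt{a\bar a}\bigr\}.
$$

This is non-negative, because $1-p+pq\ge q^p$ and $aq^{-p}+\bar aq^p\ge2\sqrt{a\bar a}$.

Next, the term added in (19) has a small integral. In $L^2(\mathbb R)$, the function $\omega=\sqrt w$ has $\|\omega\|^2=2\tau$ and $\|\omega'\|^2=1/(2\tau)$. Hence

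$$
\|\omega(\cdot+y)-\omega\|^2\le\min\{y^2/(2\tau),\ 8\tau\}\le2|y| .
$$

The triangle inequality in $L^2(d\Phi)$, applied for each $z$, also gives

$$
\bigl\|\sqrt{\bar w}-\omega\bigr\|^2\le\int\|\omega(\cdot+y)-\omega\|^2\,d\Phi(y)\le1/(2\tau).
$$

Therefore

$$
E_\tau:=\iint g(u)\bigl(\sqrt a-\sqrt{\bar a}\bigr)^2\,d\Phi(y)\,dz\le\frac1\tau+2\int g\{\Phi(y)\}\min\Bigl\{\frac{y^2}{2\tau},\,2|y|\Bigr\}\,d\Phi(y).
$$

For $u\le1/2$, we have $g(u)\le1/(uL^2)$ and $|\Phi^{-1}(u)|\le\sqrt{2L}$. So $\int|y|\,g\{\Phi(y)\}\,d\Phi(y)$ is finite, and $E_\tau\to0$ as $\tau\to\infty$ by dominated convergence.

By reflection, (18) and (19) imply $\int w(t)\{\Lambda^+(t)-2\}\,dt\ge-E_\tau$. Combining this with (17) and (18) gives

$$
\iiint\Bigl\{\Psi+g(u)\bigl(\sqrt a-\sqrt{\bar a}\bigr)^2\Bigr\}\,d\Phi(y)\,\Gamma(z,dG)\,dz\le2E_\tau .
$$

The integrand is non-negative, and $a,\bar a\to1$ as $\tau\to\infty$. By Fatou's lemma,

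$$
\iiint\bigl\{g(v)-g(u)-g'(u)(v-u)\bigr\}\,d\Phi(y)\,\Gamma(z,dG)\,dz=0 .
$$

Strict convexity of $g$ forces $v=u$ almost everywhere. Hence $G=\mathsf N(0,1)$ almost surely. ∎

## 5 Technical remarks

### 5.1 Must the prior depend on the sample size?

Yes, even for $X\sim\mathsf{Bin}(n,\theta)$ with $\theta\in[0,1]$. Suppose that one prior $Q$ is $h$-valid on half-lines for all $n$, and that $h(\alpha)<1$ for some $\alpha>0$. Validity at $\theta=0$ forces $Q(\{0\})>0$. Then the posterior probability of $(0,1]$, given $X=0$, tends to zero. But under $\theta=n^{-2}$ the assertion $[n^{-2},1]$ is true, and $X=0$ with probability tending to 1. So $h(\alpha)=1$, a contradiction.

### 5.2 Where does the logarithm come from?

Lemma 1 controls one expected loss essentially for free. Validity asks for a separate bound at each level, and Theorem 3 shows that different levels can compete for prior mass. When a single expectation is all that is wanted, there is no logarithm.

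For example, let $\phi$ be a bounded feature, with mean $\bar\phi(R)$ and variance $\sigma^2(R)$ under $R$. Apply Lemma 1 to $\ell=\{\phi(\theta)-\bar\phi(R)\}^2/\sigma^2(R)$, with $0/0=0$. For each $\varepsilon>0$, every tame model then has a prior such that

$$
\sup_\theta\ \mathsf E_\theta\,\frac{\{\phi(\theta)-\bar\phi(Q_X)\}^2}{\sigma^2(Q_X)}\le1+\varepsilon .
$$

This is the kind of guarantee that Grünwald (2023) obtains from e-posteriors, here delivered by an ordinary posterior for one specified decision problem.

## 6 Illustrations

### 6.1 Some tame models

The binomial model is tame. So is the Behrens–Fisher model with at least two observations per sample, and the normal linear model with full-rank design and positive residual degrees of freedom. Any family that is compact in total variation is tame too. This covers samples from decreasing densities on $[0,1]$ with a given upper bound, and from normal location mixtures whose mixing distribution lies on a given compact set. In each of these models, and for any feature, Theorem 2 gives a proper prior such that

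$$
\mathsf P_\theta\{Q_X(A)\le\alpha\}\le\alpha\log^2(e^2/\alpha)\qquad\text{for all }\theta,\ \alpha,\text{ and half-lines }A\ni\theta .
$$

The Fieller–Creasy problem shows why a condition like tameness is needed. For $X\sim\mathsf N_2(\theta,I)$ and $\phi=\theta_1/\theta_2$, the model on $\{\theta_2\ne0\}$ is not tame. Every prior there gives bounded equal-tailed intervals, whose minimal coverage is zero (Gleser and Hwang 1987). Now write $\theta=\rho(\sin\xi,\cos\xi)$, with $\rho\in\mathbb R$ and $|\xi|\le\pi/2$. This model is tame, and $\phi=\tan\xi\in[-\infty,\infty]$ is a feature. The calibrated priors put mass on $\phi=\pm\infty$, which allows unbounded intervals.

### 6.2 Finitely many levels

Fix $0=\alpha_0<\alpha_1<\dots<\alpha_r$ and $K$ with $K\alpha_r<1$. Require each $1-\alpha_j$ equal-tailed interval to have non-coverage probability at most $K\alpha_j$. This is (7) with $h=K\alpha_j$ on $[\alpha_{j-1},\alpha_j)$ and $h=1$ on $[\alpha_r,1]$. By the Corollary, it can be achieved in all compact models with common support if and only if

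$$
K\ge\sum_{j=1}^r\Bigl(1-\frac{\alpha_{j-1}}{\alpha_j}\Bigr).
$$

For one level the bound is 1. This gives a version of the results of Müller and Norets (2016) and Duanmu et al. (2023) for ordinary closed intervals, whose credibility may exceed $1-\alpha$ when the posterior has atoms. For two levels the bound already exceeds 1. For the customary 90%, 95%, and 99% intervals, the best factor that can be guaranteed is exactly $1+0.8+0.5=2.3$.

### 6.3 A mean with bounded variance

The model in Theorem 3 was built for the purpose, but the same integral governs a standard problem. Let $X_1,\dots,X_n$ be independent draws from an unknown distribution $P$ on the integers with variance at most 1, and let $\phi(P)$ be the mean. Chebyshev's inequality gives nested confidence intervals that are valid at every level.

**Proposition 1.** *Fix $n\ge1$ and a distortion $h$. In this model, some prior is $\min(1,Kh)$-valid on the half-lines of $\phi$, for some $K\ge1$, if and only if $J(h)<\infty$.*

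*Proof.* Give the parameter space the total variation metric. By Chebyshev's inequality and uniform integrability, $\phi$ is continuous and the sets $\{|\phi|\le T\}$ are compact. Also, $P(|X_1|\le j)\to0$ as $|\phi(P)|\to\infty$. So the model is tame, and sufficiency follows from Theorem 2 with $K>\max\{1,2J(h)\}$.

Finiteness of the cost is unaffected by $K$, so for necessity suppose that $Q$ is $h$-valid. Let $Q_0$ be the posterior given the all-zero sample. For integers $t\ge2$, put $a_t=Q_0(\phi\ge t-1/t)$. The distribution $t^{-2}\delta_0+(1-t^{-2})\delta_t$ has variance below 1 and mean $t-1/t$, and it produces the all-zero sample with probability $t^{-2n}$. So $h(a_t)\ge t^{-2n}$, and the set $\{\alpha:1/h(\alpha)>t^{2n}\}$ has length at most $a_t$. Hence

$$
J(h)\le2^{2n}+\sum_{t\ge2}\{(t+1)^{2n}-t^{2n}\}\,a_t .
$$

This is finite provided that $\phi$ has a finite moment of order $2n$ under $Q_0$. The variance bound gives $\phi(P)^2P(\{0\})\le1$, so

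$$
\int\phi^{2n}\,dQ_0=\frac{\int\phi(P)^{2n}P(\{0\})^n\,Q(dP)}{\int P(\{0\})^n\,Q(dP)}<\infty .\qquad∎
$$

In particular, at no sample size does a proper prior give equal-tailed intervals whose error rates are at most a constant multiple of nominal at all levels.

## 7 Extensions and open problems

### 7.1 Particular models

The main characterizations concern what can be guaranteed across models, and a particular model may allow more. For instance, half-planes have infinite breadth, yet the flat-prior posterior for an unrestricted bivariate normal mean is exactly valid for all of them. I do not know whether a constant multiple of $\alpha$ is attainable for every feature of a normal mean restricted to an arbitrary compact set.

### 7.2 Other regions and models

Theorem 1 covers any credible rule, but I have proved sharpness only for half-lines and equal-tailed intervals. Sharpness for highest-probability regions is open. So is the boundary case $2kJ(h)=1$ for general tame models, and the extension to undominated models, where the posterior is not uniquely defined.

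### 7.3 Computation

The priors come from a fixed-point argument, and I have not given an efficient way to compute them. The iterative scheme that Duanmu et al. (2023) study for one level is a natural starting point.

## 8 Conclusion

The results here measure how much calibration is lost by insisting on a Bayesian posterior. On a collection of assertions with infinite breadth, no guarantee holds across models, so the case for imprecise probability made by Martin (2021) stands. On a collection with finite breadth, a single proper prior is calibrated at every level and every parameter value, up to a distortion that does not depend on the model. For one-sided assertions about $k$ features, the threshold for that distortion is $2k\int_{\{h<1\}}d\alpha/h(\alpha)=1$.

## References

Balch, M. S., Martin, R., and Ferson, S. (2019). Satellite conjunction analysis and the false confidence theorem. *Proc. R. Soc. A*, 475:20180565.

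Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. *Ann. Math. Statist.*, 22:22–42.

Duanmu, H., Roy, D. M., and Smith, A. (2023). Existence of matching priors on compact spaces. *Biometrika*, 110. arXiv:2011.03655.

Fraser, D. A. S. (2011). Is Bayes posterior just quick and dirty confidence? *Statist. Sci.*, 26:299–316.

Gács, P. (2005). Uniform test of algorithmic randomness over a general space. *Theoret. Comput. Sci.*, 341:91–137.

Gleser, L. J. and Hwang, J. T. (1987). The nonexistence of $100(1-\alpha)\%$ confidence sets of finite expected diameter in errors-in-variables and related models. *Ann. Statist.*, 15:1351–1362.

Grünwald, P. (2023). The e-posterior. arXiv:2301.01335.

Hájek, J. (1972). Local asymptotic minimax and admissibility in estimation. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, 1:175–194.

Knaster, B., Kuratowski, C., and Mazurkiewicz, S. (1929). Ein Beweis des Fixpunktsatzes für $n$-dimensionale Simplexe. *Fund. Math.*, 14:132–137.

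Levin, L. A. (1976). Uniform tests of randomness. *Soviet Math. Dokl.*, 17:337–340.

Lindley, D. V. (1958). Fiducial distributions and Bayes' theorem. *J. Roy. Statist. Soc. B*, 20:102–107.

Martin, R. (2021). An imprecise-probabilistic characterization of frequentist statistical inference. arXiv:2112.10904.

Martin, R. (2024). Which statistical hypotheses are afflicted with false confidence? arXiv:2404.16228.

Martin, R. (2025). No-prior Bayes reIMagined: probabilistic approximations of possibilistic inferential models. arXiv:2503.19748.

Müller, U. K. and Norets, A. (2016). Coverage inducing priors in nonstandard inference problems. *J. Amer. Statist. Assoc.*, 111:1233–1241.

Ritov, Y., Bickel, P. J., Gamst, A. C., and Kleijn, B. J. K. (2014). The Bayesian analysis of complex, high-dimensional models: can it be CODA? *Statist. Sci.*, 29:619–639.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

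Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. *Ann. Statist.*, 49:1736–1754.

Welch, B. L. and Peers, H. W. (1963). On formulae for confidence points based on integrals of weighted likelihoods. *J. Roy. Statist. Soc. B*, 25:318–329.
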